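\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ai}{Ai}

\title{The dimensional gain in Cheeger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the constant $1/4$ in Cheeger's inequality for the Dirichlet-Laplacian is not optimal in any fixed dimension $N$: it can be raised by a universal multiple of $1/N$, for every open subset of $\mathbb{R}^N$. For convex sets we determine the exact order of the gain, which is $N^{-6/7}$. This order is attained by the convex hull of two orthogonal balls, one of which has dimension about $N^{3/7}$. In particular, neither balls nor cubes are optimal in high dimension. The proofs rely on the hidden convexity of the Dirichlet integral and on its dual formulation.
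\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $N\ge 2$. The {\it principal frequency} and the {\it Cheeger constant} of a nonempty open set $\Omega\subset\mathbb{R}^N$ are
\[
\lambda_1(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_\Omega|\nabla\varphi|^2\,dx}{\displaystyle\int_\Omega\varphi^2\,dx}
\qquad\mbox{ and }\qquad
h_1(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_\Omega|\nabla\varphi|\,dx}{\displaystyle\int_\Omega|\varphi|\,dx}.
\]
By the coarea formula, $h_1(\Omega)$ is also the infimum of the ratio between perimeter and volume, among sets compactly contained in $\Omega$. {\it Cheeger's inequality} \cite{Ch} states that
\begin{equation}
\label{cheeger}
\lambda_1(\Omega)\ge\frac{h_1(\Omega)^2}{4}.
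\end{equation}
We are interested in the best constants for this inequality in a given dimension, namely
\[
\mathfrak{m}_N=\inf\left\{\frac{\lambda_1(\Omega)}{h_1(\Omega)^2}\,:\,\Omega\subset\mathbb{R}^N\mbox{ open and bounded}\right\},
\]
and the same infimum restricted to convex sets, which we call $\mathfrak{m}_N^{\rm conv}$. Thus $1/4\le\mathfrak{m}_N\le\mathfrak{m}_N^{\rm conv}$. The following facts are known:
\begin{itemize}
\item in the plane, Parini \cite{Pa} proved that $\mathfrak{m}_2^{\rm conv}\ge\pi^2/16$ and conjectured that the square is optimal. Ftouhi \cite{Ft} raised the lower bound to about $0.902$. Comparing both quantities with the inradius gives $\mathfrak{m}_N^{\rm conv}\ge\pi^2/(4N^2)$, which improves \eqref{cheeger} only for $N\le3$;
\vskip.2cm
\item both constants converge to $1/4$ as $N$ diverges, see \cite[Theorem 1.3]{Ft}. This is seen by testing with a ball, which gives $\mathfrak{m}_N^{\rm conv}\le 1/4+C\,N^{-2/3}$. Briani, Buttazzo and Prinari \cite{BBP} extended the limit to the ratio between the principal frequencies of two $p$-Laplacians;
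\vskip.2cm
\item the infimum $\mathfrak{m}_N^{\rm conv}$ is attained in every dimension, by a theorem of Pratelli and Saracco \cite{PS}. Hence it is larger than $1/4$, but this argument does not say by how much. For existence among subsets of a fixed box, see \cite{BV}. For the opposite problem of maximizing the ratio, see \cite{CLS,DP}.
\end{itemize}
Two questions remain. The first one, left open in \cite{BBP}, is whether $\mathfrak{m}_N>1/4$, that is, whether \eqref{cheeger} can be improved at all once the dimension is fixed. The second one is the size of the improvement. To our knowledge its order was unknown even for convex sets, and so was the optimality of the rate $N^{-2/3}$ given by the ball. We answer the first question for general sets and the second one for convex sets.

\subsection{Towards an improvement}
\label{sec:idea}
Our starting point is the approach of Brasco \cite{Br}. The Dirichlet integral is convex as a function of the {\it density} $\varphi^2$. It is therefore a supremum of linear functionals of this density, indexed by vector fields, and any vector field produces a lower bound. In \cite{Br} this leads to a dual problem for $\lambda_1(\Omega)$, related to the maximum principle of Hersch and Protter \cite{He}. It also gives a proof of \eqref{cheeger}, by means of an optimal field for Strang's dual formulation of $h_1(\Omega)$, see \cite{St}.

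Let us explain how the same structure detects the dimension. Suppose that $\lambda_1(\Omega)=1$ and let $u$ be the positive first eigenfunction, extended by zero. If \eqref{cheeger} is almost an equality, then $|\nabla u|$ is close to $u$. Since
\[
\Delta u^2=2\,(|\nabla u|^2-u^2),
\]
the density $u^2$ is almost harmonic in $\mathbb{R}^N$. Thus the function
\[
w=\sqrt{e^{t\Delta}(u^2)}
\]
stays close to $u$ for a long time. On the other hand, $w^2$ is an average of translates of $u^2$, so by hidden convexity $w$ is still a subsolution of $-\Delta w=w$. An affine dual field quantifies the gain in Jensen's inequality, and gives
\[
-\Delta w\le\left(1-\frac{t}{2N}\right)w\qquad\mbox{ in }\mathbb{R}^N,\quad\mbox{ for }0<t\le N.
\]
An eigenfunction can be close to such a strict subsolution only if it has enough energy near $\partial\Omega$. But there $|\nabla u|$ is much larger than $u$, and this forces a deficit in \eqref{cheeger}.

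To show that the resulting estimate for convex sets is sharp, we reverse the direction of the argument in \cite{Br}: we turn an almost optimal dual field for $\lambda_1$ into one for $h_1$.

\subsection{Main results}
The first result needs no assumption on the set.

\begin{teo}[General sets]
\label{teo:general}
For every nonempty open set $\Omega\subset\mathbb{R}^N$ we have
\[
\lambda_1(\Omega)\ge\left(1+\frac{1}{324\,N}\right)\frac{h_1(\Omega)^2}{4}.
\]
In particular, $\mathfrak{m}_N>1/4$ for every $N$.
\end{teo}

For convex sets, we obtain matching lower and upper bounds.

\begin{teo}[Convex sets]
\label{teo:convex}
For every nonempty open convex set $\Omega\subset\mathbb{R}^N$ we have
\begin{equation}
\label{lower}
\lambda_1(\Omega)\ge\left(1+\frac{1}{625\,N^{6/7}}\right)\frac{h_1(\Omega)^2}{4}.
\end{equation}
The exponent $6/7$ is sharp: there is a universal constant $C$ such that
\begin{equation}
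\label{order}
\frac{1}{2500}\,N^{-6/7}\le\mathfrak{m}_N^{\rm conv}-\frac14\le C\,N^{-6/7},\qquad\mbox{ for every }N\ge2.
\end{equation}
\end{teo}

\begin{oss}
The upper bound in \eqref{order} is obtained with the sets
\[
\Big\{(x,y)\in\mathbb{R}^{N-k}\times\mathbb{R}^k\,:\,\theta\,|x|+|y|<1\Big\},
\]
where $k$ is of order $N^{3/7}$ and $\theta$ is of order $N^{-1/7}$. For large $N$ they do strictly better than balls and cubes, see Corollary \ref{coro:cube}. Thus the direct analogue of Parini's conjecture is false in high dimension.
\end{oss}

\begin{oss}
The question of \cite{BBP} can be asked for every pair of exponents $1\le q<p<\infty$. In Proposition \ref{prop:pq} we answer it in this generality, by a softer argument and without an explicit constant.
\end{oss}

\begin{oss}
For general sets, the two theorems give
\[
\frac{1}{1296\,N}\le\mathfrak{m}_N-\frac14\le C\,N^{-6/7}.
\]
We do not determine the exact order in this case. We also do not address Parini's conjecture in the plane. The numerical constants are not optimized, and for $N\le3$ the bounds recalled above are better than \eqref{lower}.
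\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} contains the duality estimates and some reductions. The strict subsolution is constructed in Section \ref{sec:3}. In Section \ref{sec:4} we estimate the effect of the boundary of a convex set on its eigenfunction, while Section \ref{sec:5} is devoted to the example. The two theorems are proved in Section \ref{sec:6}. Section \ref{sec:7} deals with balls, cubes and other exponents.

\section{Preliminaries}
\label{sec:2}

We only need the elementary half of the two duality principles. The first one is stated with a weight.

\begin{lm}
\label{lm:dual}
\begin{enumerate}
\item[(i)] Let $p>0$ be a $C^1$ function and let $\phi$ be a $C^1$ vector field on $\mathbb{R}^N$. For every compactly supported Lipschitz function $\varphi$, we have
\[
\int p\,|\nabla\varphi|^2\,dx\ge\int\Big(\dive(p\,\phi)-p\,|\phi|^2\Big)\,\varphi^2\,dx.
\]
\item[(ii)] If a vector field $X$ satisfies $|X|\le1$ and $\dive X\ge c$ in $\Omega$ in the sense of distributions, then $h_1(\Omega)\ge c$.
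\end{enumerate}
\end{lm}
\begin{proof}
For (i), multiply the inequality $|\nabla\varphi|^2\ge-\langle\phi,\nabla\varphi^2\rangle-|\phi|^2\varphi^2$ by $p$ and integrate by parts. For (ii), observe that every $\varphi\in C^\infty_0(\Omega)$ satisfies
\[
c\int|\varphi|\,dx\le-\int\langle X,\nabla|\varphi|\rangle\,dx\le\int|\nabla\varphi|\,dx.\qedhere
\]
\end{proof}

We say that $\Omega$ is {\it normalized} if it is bounded, connected, has smooth boundary and $\lambda_1(\Omega)=1$. In this case $u\in C^\infty(\overline\Omega)$ will be the positive solution of
\[
-\Delta u=u\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,\qquad\int_\Omega u^2\,dx=\int_\Omega|\nabla u|^2\,dx=1.
\]
We extend it by zero to $\mathbb{R}^N$. By Hopf's lemma, $\nabla u\ne0$ on $\partial\Omega$. The quantity that we are going to estimate is
\[
\varepsilon=\int_\Omega\big(|\nabla u|-u\big)^2\,dx=2-2\int_\Omega u\,|\nabla u|\,dx\in(0,2).
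\]

\begin{lm}
\label{lm:deficit}
If $\Omega$ is normalized, then
\[
\frac{4\,\lambda_1(\Omega)}{h_1(\Omega)^2}\ge1+\varepsilon\qquad\mbox{ and }\qquad\|\Delta u^2\|_{L^1(\mathbb{R}^N)}\le4\sqrt\varepsilon.
\]
\end{lm}
\begin{proof}
Testing with $u^2\in W^{1,1}_0(\Omega)$ gives $h_1(\Omega)\le2-\varepsilon$. The first claim follows, since $(1-\varepsilon/2)^{-2}\ge1+\varepsilon$. The gradient of $u^2$ vanishes on $\partial\Omega$, thus $u^2\in C^{1,1}(\mathbb{R}^N)$ and
\begin{equation}
\label{density}
\Delta u^2=2\,\big(|\nabla u|^2-u^2\big)=2\,\big(|\nabla u|-u\big)\big(|\nabla u|+u\big)\qquad\mbox{ a.\,e. in }\mathbb{R}^N.
\end{equation}
The Cauchy--Schwarz inequality gives the second claim.
\end{proof}

\begin{oss}[Reduction to normalized sets]
\label{oss:reduction}
It is enough to prove the lower bounds of Theorems \ref{teo:general} and \ref{teo:convex} for normalized sets. Indeed, $\Omega$ is the increasing union of smooth bounded open sets $\Omega_j$, which can be taken convex if $\Omega$ is convex, and $\lambda_1(\Omega_j)\to\lambda_1(\Omega)$. Some connected component $\Omega_j'$ of $\Omega_j$ satisfies $\lambda_1(\Omega_j')=\lambda_1(\Omega_j)$, and $h_1(\Omega'_j)\ge h_1(\Omega)$ by inclusion. Finally, the ratio $\lambda_1/h_1^2$ is scale invariant.
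\end{oss}

For convex sets we will use two classical theorems. The first eigenfunction of a bounded convex set is log-concave, see \cite{BrL}. The convolution of two integrable log-concave functions is log-concave, see \cite{Pr}.

\section{A strict subsolution}
\label{sec:3}

In this section $\Omega$ is normalized, but not necessarily convex. We write $e^{t\Delta}$ for the heat semigroup of the whole space, and all norms are taken on $\mathbb{R}^N$.

\begin{prop}
\label{prop:sub}
For $0<t\le N$, we set
\[
w=\sqrt{e^{t\Delta}(u^2)}\qquad\mbox{ and }\qquad U=1+\frac{\Delta w}{w}.
\]
Then $\|w\|_{L^2}=1$ and $\|\nabla w\|_{L^2}\le1$. Moreover, we have
\begin{equation}
\label{close}
\|u-w\|^2_{L^2}\le\|u^2-w^2\|_{L^1}\le4\,t\,\sqrt\varepsilon,
\end{equation}
and
\begin{equation}
\label{strict}
U\ge\frac{t}{2N}\qquad\mbox{ in }\mathbb{R}^N.
\end{equation}
\end{prop}
\begin{proof}
The function $w$ is smooth and positive, and $\|w\|_{L^2}=1$ by conservation of mass. We have $|u-w|^2\le|u^2-w^2|$ and
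\[
w^2-u^2=\int_0^te^{\tau\Delta}(\Delta u^2)\,d\tau.
\]
Thus \eqref{close} follows from Lemma \ref{lm:deficit}.
\vskip.2cm\noindent
{\bf Two formulas for $U$.} We fix $x\in\mathbb{R}^N$ and set
\[
p(y)=(4\pi t)^{-\frac N2}\,e^{-\frac{|x-y|^2}{4t}},\qquad\xi(y)=\frac{x-y}{2t}.
\]
Then $\nabla_yp=p\,\xi=-\nabla_xp$ and $\Delta_xp=(|\xi|^2-N/(2t))\,p$. Let $\mathbb{E}$ be the average with respect to the probability measure $p(y)\,u(y)^2\,dy/w(x)^2$, and define
\[
m=\mathbb{E}\,\xi,\qquad S=\mathbb{E}\,|\xi-m|^2,\qquad Q=\frac{N}{2t}-S.
\]
Differentiating $w^2$ under the integral sign, at the point $x$ we get
\[
\frac{\nabla w}{w}=-\frac m2\qquad\mbox{ and }\qquad\frac{\Delta w^2}{w^2}=|m|^2-Q.
\]
We also have $\Delta w^2=2\,e^{t\Delta}(|\nabla u|^2)-2\,w^2$, by \eqref{density}. Since $w\,\Delta w=\Delta w^2/2-|\nabla w|^2$, we obtain
\begin{equation}
\label{twoU}
U(x)=1+\frac{|m|^2}{4}-\frac Q2
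\qquad\mbox{ and }\qquad
U(x)=\frac{1}{w(x)^2}\int p\,|\nabla u|^2\,dy-\frac{|m|^2}{4}.
\end{equation}
\vskip.2cm\noindent
{\bf Choice of the dual field.} If $Q\le1$, the first formula gives $U(x)\ge1/2\ge t/(2N)$. Suppose that $Q>1$, so that $S<N/(2t)$. We apply Lemma \ref{lm:dual} (i) to $u$, with the affine field
\[
\phi(y)=\frac m2-c\,\big(\xi(y)-m\big),\qquad\mbox{ where }c=\frac tN.
\]
It satisfies
\[
\dive\phi=\frac{c\,N}{2t},\qquad\mathbb{E}\,\langle\xi,\phi\rangle=\frac{|m|^2}{2}-c\,S,\qquad\mathbb{E}\,|\phi|^2=\frac{|m|^2}{4}+c^2S.
\]
The second formula in \eqref{twoU} then yields
\[
U(x)\ge\mathbb{E}\Big[\dive\phi+\langle\xi,\phi\rangle-|\phi|^2\Big]-\frac{|m|^2}{4}=c\,Q-c^2S\ge\frac tN-\frac{t}{2N}.
\]
This proves \eqref{strict}. Finally, the same formula and $U\ge0$ give $|\nabla w|^2\le e^{t\Delta}(|\nabla u|^2)$. By integration, $\|\nabla w\|_{L^2}\le1$.
\end{proof}

\begin{oss}
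The estimate $U\ge c\,Q-c^2S$ is a pointwise relative of Stam's inequality for the Fisher information \cite{Sta}. Dimensional bounds of this kind along the heat flow were developed by Bakry and Ledoux in \cite{BL2}.
\end{oss}

We now introduce the free evolution of the eigenfunction itself, that is
\begin{equation}
\label{v}
v_\tau=e^{\tau}\,e^{\tau\Delta}u,\qquad\mbox{ which solves }\quad\partial_\tau v=\Delta v+v\quad\mbox{ in }\mathbb{R}^N\times(0,\infty).
\end{equation}
If $u$ is close to $w$, then $v_\tau$ must grow exponentially on most of the mass of $u^2$. The precise statement is the following.

\begin{lm}
\label{lm:growth}
Let $w$ be as in Proposition \ref{prop:sub} and let $\kappa=t/(2N)$. For every $T>0$ we have
\[
\big\|(w-e^{-\kappa T}v_T)_+\big\|_{L^2}\le\|w-u\|_{L^2}.
\]
\end{lm}
\begin{proof}
Set $\zeta=w-e^{-\kappa\tau}v_\tau$. Since $\Delta w+(1-U)\,w=0$, $U\ge\kappa$ and $v\ge0$, we have
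\[
\partial_\tau\zeta\le\Delta\zeta+(1-U)\,\zeta.
\]
As $u$ has compact support, the functions $w$, $v_\tau$ and their derivatives have Gaussian decay, while $\nabla w/w$ and $U$ grow at most polynomially. We can thus multiply by $\zeta_+$ and integrate by parts, to get
\[
\frac12\,\frac{d}{d\tau}\int\zeta_+^2\,dx\le-\int|\nabla\zeta_+|^2\,dx+\int(1-U)\,\zeta_+^2\,dx.
\]
The field $\phi=-\nabla w/w$ satisfies $\dive\phi-|\phi|^2=1-U$. By Lemma \ref{lm:dual} (i) with $p=1$ and a cut-off argument, the right-hand side is non-positive. We conclude by recalling that $v_\tau\to u$ in $L^2$ as $\tau\to0$.
\end{proof}

\section{The boundary layer of a convex set}
\label{sec:4}

In this section $\Omega$ is normalized and convex. We first show that $\varepsilon$ controls the quantity
\[
\beta=\int_{\partial\Omega}|\nabla u|^2\,d\mathcal{H}^{N-1}.
\]
The proof involves the function $|\nabla u|^2+u^2$, familiar from the work of Payne and Stakgold \cite{PSt}.

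\begin{lm}
\label{lm:pressure}
We have $\beta\le4\,\varepsilon$.
\end{lm}
\begin{proof}
Where $\nabla u\ne0$, we set
\[
g=\frac{|\nabla u|}{u},\qquad\mathbf{n}=-\frac{\nabla u}{|\nabla u|},\qquad H=\dive\mathbf{n}.
\]
The superlevel sets of $u$ are convex, thus $H\ge0$. We have $\partial_{\mathbf{n}}u=-|\nabla u|$, and the equation reads $\partial_{\mathbf{n}}|\nabla u|=u-H\,|\nabla u|$. Hence
\[
\partial_{\mathbf{n}}\big(|\nabla u|^2+u^2\big)=-2\,H\,|\nabla u|^2\qquad\mbox{ and }\qquad\partial_{\mathbf{n}}g=1+g^2-H\,g.
\]
Consider the vector field
\[
Y=\Theta(g)\,\big(|\nabla u|^2+u^2\big)\,\mathbf{n},\qquad\mbox{ where }\quad\Theta(g)=\int_0^g\frac{(r-1)_+^2}{(1+r^2)^2}\,dr.
\]
It vanishes near the critical points of $u$. It is of class $C^1$ up to the boundary, because $\Theta$ is a smooth function of $1/g$ near $g=\infty$. Since $\Theta(g)=0$ for $g\le1$, we get
\[
\begin{split}
\dive Y&=\Theta(g)\,H\,u^2\,(1-g^2)+\Theta'(g)\,u^2\,(1+g^2)\,(1+g^2-H\,g)\\
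&\le\Theta'(g)\,u^2\,(1+g^2)^2\le\big(|\nabla u|-u\big)^2.
\end{split}
\]
The Divergence Theorem gives $\Theta(\infty)\,\beta\le\varepsilon$, and $\Theta(\infty)=\pi/4-1/2>1/4$.
\end{proof}

Next, we show that the free evolution \eqref{v} hardly feels the boundary before a time of order $\beta^{-2/3}$. The auxiliary function $\Psi$ below is modelled on the semigroup proof of Bobkov's inequality \cite{Bo}, due to Bakry and Ledoux \cite{BL1}.

\begin{prop}
\label{prop:layer}
For every $T>0$ we have $u<v_T$ and
\[
\int_\Omega u^2\left(1-\frac{u}{v_T}\right)dx\le\frac23\,\beta\,T^\frac32.
\]
\end{prop}
\begin{proof}
The difference $v-u$ solves the equation in \eqref{v} on $\Omega\times(0,\infty)$. It vanishes at $\tau=0$ and is positive on the lateral boundary. By the strong maximum principle, $f=u/v$ satisfies $0<f<1$ in $\Omega\times(0,\infty)$.
\vskip.2cm\noindent
{\bf A differential inequality.} We introduce the operator
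\[
\mathcal{L}=\Delta+2\,\langle\nabla\log v,\nabla\,\cdot\,\rangle-\partial_\tau.
\]
For every smooth function $\psi$ we have
\begin{equation}
\label{conj}
(\Delta+1-\partial_\tau)(v\,\psi)=v\,\mathcal{L}\psi.
\end{equation}
In particular $\mathcal{L}f=0$, and by differentiation $\mathcal{L}(\nabla f)=-2\,(D^2\log v)\,\nabla f$. For $0<\tau<T$, we define
\[
Z=\Big(f\,(1-f),\ \sqrt{T-\tau}\;\nabla f\Big)\in\mathbb{R}^{N+1}\qquad\mbox{ and }\qquad\Psi=|Z|.
\]
The first component of $Z$ is positive in $\Omega$, and $\nabla f\ne0$ on $\partial\Omega$. Thus $\Psi$ is smooth and positive on $\overline\Omega\times(0,T)$. Using $|\nabla\Psi|\le|\nabla Z|$, we obtain
\[
\Psi\,\mathcal{L}\Psi\ge\langle Z,\mathcal{L}Z\rangle=\left(\frac12-2f(1-f)\right)|\nabla f|^2-2\,(T-\tau)\,\big\langle(D^2\log v)\,\nabla f,\nabla f\big\rangle\ge0.
\]
In the last step we used that $f(1-f)\le1/4$ and that $v_\tau$ is log-concave.
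\vskip.2cm\noindent
{\bf Integration.} Let $J(\tau)=\int_\Omega u\,v\,\Psi\,dx$. On $\partial\Omega$ we have $v\,\Psi=\sqrt{T-\tau}\,|\nabla u|$. By \eqref{conj} and Green's formula,
\[
J'(\tau)\le\int_\Omega u\,(\Delta+1)(v\,\Psi)\,dx=\int_{\partial\Omega}v\,\Psi\,|\nabla u|\,d\mathcal{H}^{N-1}=\beta\,\sqrt{T-\tau}.
\]
Since $v\,\nabla f=\nabla u-f\,\nabla v$, we have
\[
u\,v\,\Psi\le u^2\,(1-f)+\sqrt T\,u\,\Big((1-f)\,|\nabla u|+|\nabla u-\nabla v|\Big).
\]
As $\tau\to0$, we know that $f\to1$ pointwise in $\Omega$ and $\nabla v\to\nabla u$ in $L^2$. Hence $J(\tau)\to0$. As $\tau\to T$, the quantity $J(\tau)$ converges to the integral in the statement. It only remains to integrate the bound on $J'$ over $(0,T)$.
\end{proof}

\section{An almost optimal set}
\label{sec:5}

Throughout this section $N$ is larger than a suitable universal constant. The letter $C$ denotes universal constants, and $\asymp$ means comparability up to such constants. We set
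\[
k=\lfloor N^{3/7}\rfloor,\qquad a=\frac{N-k-1}{2},\qquad b=\frac{k-1}{2},\qquad A=a\,(a-1),\qquad B=b\,(b-1),
\]
and
\[
\theta=A^{-\frac1{14}}\asymp N^{-\frac17},\qquad\eta=(B\,\theta^{12})^\frac13\asymp\theta^2,\qquad\gamma=2^\frac13\,\theta^2,\qquad D=(1+\eta)\,\theta^{-6}.
\]
We consider the convex set
\[
\Omega_N=\Big\{(x,y)\in\mathbb{R}^{N-k}\times\mathbb{R}^k\,:\,\theta\,|x|+|y|<D\Big\}.
\]
Let $\Ai$ be the Airy function, that is, the standard solution of $\Ai''(r)=r\Ai(r)$ which decays at $+\infty$. We denote by $-\alpha<0$ its largest zero.

\begin{prop}
\label{prop:example}
Let $\Lambda=1+\eta+\alpha\,\gamma^2$. Then
\[
\lambda_1(\Omega_N)\le\Lambda+C\,\theta^6\qquad\mbox{ and }\qquad\frac{h_1(\Omega_N)^2}{4}\ge\Lambda-C\,\theta^6.
\]
\end{prop}

The dual field for $h_1(\Omega_N)$ will be built from the following one-dimensional profile.

\begin{lm}
\label{lm:airy}
Let $\omega=3\,\theta^2+72\,\eta$. There exists $\delta\in C^1([0,D])$ such that $|\delta|\le2$, $-1/24\le\delta'\le0$ and
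\[
\gamma^3s+|\delta'(s)|\,\big(1-\omega-12\,\delta(s)^2\big)-(1+\theta^2)\,\delta(s)^2\ge\alpha\,\gamma^2-C\,\theta^6,\qquad\mbox{ for }s\in[0,D].
\]
\end{lm}
\begin{proof}
{\bf The Airy function.} Let $\ell=\Ai'/\Ai$ on $(-\alpha,\infty)$. From $((\Ai')^2-r\Ai^2)'=-\Ai^2$ we get
\[
-\ell'(r)=\ell(r)^2-r=\int_0^\infty\left(\frac{\Ai(r+\sigma)}{\Ai(r)}\right)^2d\sigma>0.
\]
Thus $\Ai$ is log-concave on this interval, and then the last expression shows that $-\ell'$ is decreasing. Since $\ell(-\alpha^+)=+\infty$ and $\ell(0)<0$, the function $\ell$ vanishes at a unique point $r_0\in(-\alpha,0)$. For $r<r_0$ we have $-\ell'\ge\ell^2$, and therefore $\ell(r)\le1/(r+\alpha)$. For $r\ge r_0$ we have $-\ell'\le-r_0<\alpha$, and therefore $\ell(r)^2\le r+\alpha$.

We now put $z(s)=\gamma\,\ell(\gamma\,(s+100)-\alpha)$ for $s\in[0,D]$. This function is decreasing and
\begin{equation}
\label{riccati}
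|z'|-z^2=\alpha\,\gamma^2-\gamma^3\,(s+100).
\end{equation}
The previous bounds become
\[
\begin{array}{lll}
z\le1/100,\qquad&z^2\le|z'|\le z^2+\alpha\,\gamma^2,\qquad&\mbox{ where }z>0,\\[.1cm]
z^2\le\gamma^3(D+100)\le4,\qquad&|z'|\le\alpha\,\gamma^2\le\theta^2/12,&\mbox{ where }z\le0.
\end{array}
\]
\vskip.2cm\noindent
{\bf The correction.} We define
\[
\delta=\mu\,(z+20\,z_+^3),\qquad\mu=\frac{1-\omega}{1+2\,\theta^2},\qquad\overline\mu=(1-\omega)\,\mu=(1+2\,\theta^2)\,\mu^2.
\]
Both $\mu$ and $\overline\mu$ lie in $[1-C\theta^2,1]$, and the bounds on $\delta$ and $\delta'$ follow at once. We claim that
\begin{equation}
\label{E}
E:=|\delta'|\,(1-\omega-12\,\delta^2)-(1+\theta^2)\,\delta^2\ge\overline\mu\,\big(|z'|-z^2\big).
\end{equation}
Where $z\le0$, we have $12\,|\delta'|\le\theta^2$. Thus $E\ge(1-\omega)\,|\delta'|-(1+2\,\theta^2)\,\delta^2$, which is \eqref{E}. Where $z>0$, we use $z\le1/100$ and $\mu^2\le1-\omega$ to get
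\[
1-\omega-12\,\delta^2\ge(1-\omega)\,(1-13\,z^2)\qquad\mbox{ and }\qquad(1+60\,z^2)\,(1-13\,z^2)\ge(1+20\,z^2)^2.
\]
It follows that $E\ge\overline\mu\,(1+20\,z^2)^2\,(|z'|-z^2)$. This gives \eqref{E} again, since here $|z'|\ge z^2$.

From \eqref{riccati} and \eqref{E} we conclude that $\gamma^3s+E\ge\overline\mu\,\alpha\,\gamma^2-100\,\gamma^3\ge\alpha\,\gamma^2-C\,\theta^6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
We use the variables
\[
r_1=|x|,\qquad r_2=|y|,\qquad s=D-\theta\,r_1-r_2.
\]
We also set $R_1=\theta^{-7}$ and $R_2=\eta\,\theta^{-6}\asymp\theta^{-4}$, so that
\[
A=R_1^2,\qquad B=\eta\,R_2^2,\qquad D=\theta\,R_1+R_2.
\]
The function $j(r)=r^{-2}+2\,r-3$ is non-negative for $r>0$ and vanishes to second order at $r=1$. A direct substitution shows that
\begin{equation}
\label{V}
V:=\frac{A}{r_1^2}+\frac{B}{r_2^2}=1+\eta+\gamma^3s+G,\qquad\mbox{ where }\quad G=j\left(\frac{r_1}{R_1}\right)+\eta\,j\left(\frac{r_2}{R_2}\right)\ge0.
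\end{equation}
\vskip.2cm\noindent
{\bf Upper bound for $\lambda_1$.} Fix $\chi\in C^\infty_0((-1,1))$ with $\chi=1$ on $[-1/2,1/2]$. For $s\ge0$, we set
\[
\psi(s)=\Ai(\gamma\,s-\alpha)\,\chi(\theta^3s)\qquad\mbox{ and }\qquad F(r_1,r_2)=\psi(s)\,\chi\big(\theta^3(r_1-R_1)\big).
\]
On the support of $F$ we have $|r_1-R_1|\le\theta^{-3}$ and $|r_2-R_2|\le s+\theta^{-2}\le R_2/2$. Hence this support stays away from the axes, and on it
\begin{equation}
\label{G}
G\le C\,\theta^8+C\,\theta^{10}\,(s+\theta^{-2})^2\le C\,\theta^6\,(1+\gamma^2s^2).
\end{equation}
We test with $r_1^{-a}\,r_2^{-b}\,F\in W^{1,2}_0(\Omega_N)$. Polar coordinates in $x$ and $y$ and an integration by parts give
\[
\lambda_1(\Omega_N)\le\frac{\displaystyle\iint\big(|\nabla F|^2+V\,F^2\big)\,dr_1\,dr_2}{\displaystyle\iint F^2\,dr_1\,dr_2}.
\]
The change of variables from $(r_1,r_2)$ to $(r_1,s)$ preserves area. With $\chi$ and $\chi'$ evaluated at $\theta^3(r_1-R_1)$, we have
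\[
|\nabla F|^2=(1+\theta^2)\,(\psi')^2\chi^2+\theta^6\,\psi^2(\chi')^2-2\,\theta^4\,\psi\,\psi'\chi\,\chi',
\]
and the last term has zero integral. The Airy equation and the decay of $\Ai$ give
\[
\begin{split}
\int_0^\infty\big((\psi')^2+\gamma^3s\,\psi^2\big)\,ds&=\alpha\,\gamma^2\int_0^\infty\psi^2\,ds+\theta^6\int_0^\infty\Ai(\gamma s-\alpha)^2\,\chi'(\theta^3s)^2\,ds\\
&\le(\alpha\,\gamma^2+C\,\theta^6)\int_0^\infty\psi^2\,ds,
\end{split}
\]
as well as $\int\gamma^2s^2\psi^2\,ds\le C\int\psi^2\,ds$. In particular, $\theta^2\int(\psi')^2\,ds\le C\,\theta^6\int\psi^2\,ds$. Together with \eqref{V} and \eqref{G}, these estimates yield $\lambda_1(\Omega_N)\le\Lambda+C\,\theta^6$.
\vskip.2cm\noindent
{\bf Lower bound for $h_1$.} We first work in $\Omega_N\cap\{r_1r_2>0\}$. Let $e_1=(x/r_1,0)$ and $e_2=(0,y/r_2)$, and let $\nu=\theta\,e_1+e_2=-\nabla s$. With $\delta$ as in Lemma \ref{lm:airy}, we define
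\[
\phi=\frac{a}{r_1}\,e_1+\frac{b}{r_2}\,e_2+\delta(s)\,\nu\qquad\mbox{ and }\qquad X=\frac{\phi}{|\phi|}=X_1\,e_1+X_2\,e_2.
\]
Since $a\ge\theta^{-7}$ and $r_1\le D/\theta$, we have
\begin{equation}
\label{half}
|\phi|\ge\frac{a}{r_1}-\theta\,|\delta|\ge\frac{1}{1+\eta}-2\,\theta\ge\frac12,
\end{equation}
so $X$ is well defined. Using $\dive e_1=2a/r_1$ and $\dive e_2=2b/r_2$, we find
\[
\dive\phi-|\phi|^2=V-(1+\theta^2)\,(\delta'+\delta^2).
\]
The fields $e_1,e_2$ have zero derivative in the direction $X$, thus
\[
\langle D\phi\,X,X\rangle=-\frac{a\,X_1^2}{r_1^2}-\frac{b\,X_2^2}{r_2^2}-\delta'\,\langle\nu,X\rangle^2\le|\delta'|\,\langle\nu,X\rangle^2.
\]
As $|\phi|\dive X=\dive\phi-\langle D\phi\,X,X\rangle$, we obtain
\begin{equation}
\label{divX}
|\phi|\dive X\ge|\phi|^2+V+|\delta'|\,\big(1-\langle\nu,X\rangle^2\big)-(1+\theta^2)\,\delta^2.
\end{equation}
By \eqref{half}, we have $|\langle\nu,X\rangle|\le\theta+2\,b/r_2+2\,|\delta|$. Moreover, $b^2\le2B$ and $B/r_2^2\le G+3\,\eta$. Therefore
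\[
\langle\nu,X\rangle^2\le3\,\theta^2+\frac{12\,b^2}{r_2^2}+12\,\delta^2\le\omega+24\,G+12\,\delta^2.
\]
We insert this bound and \eqref{V} in \eqref{divX}. The coefficient of $G$ is $1-24\,|\delta'|\ge0$, so Lemma \ref{lm:airy} gives
\[
\dive X\ge|\phi|+\frac{\Lambda-C\,\theta^6}{|\phi|}\ge2\,\sqrt{\Lambda-C\,\theta^6}.
\]
The set $\{r_1r_2=0\}$ is the union of two subspaces of codimension at least $2$. It can thus be removed by cut-off functions whose gradients tend to zero in $L^1(\Omega_N)$. Since $X$ is bounded, the last inequality holds in the whole $\Omega_N$, in the sense of distributions. We conclude by Lemma \ref{lm:dual} (ii).
\end{proof}

\section{Proof of the main results}
\label{sec:6}

By Remark \ref{oss:reduction} and Lemma \ref{lm:deficit}, for the lower bounds it is sufficient to estimate $\varepsilon$ from below on a normalized set.

\subsection{Proof of Theorem \ref{teo:general}}
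Let $w$ and $U$ be as in Proposition \ref{prop:sub}. The function $f=u/w$ is smooth on $\overline\Omega$, vanishes on $\partial\Omega$ and solves
\[
-\dive(w^2\,\nabla f)=u\,\Delta w-w\,\Delta u=U\,u\,w\qquad\mbox{ in }\Omega.
\]
For $0<\sigma\le1$, we test this equation with $\min\{f,\sigma\}$. This gives
\begin{equation}
\label{flux}
\int_\Omega U\,u\,\min\{u,\sigma\,w\}\,dx=\int_{\Omega\cap\{f<\sigma\}}|\nabla u-f\,\nabla w|^2\,dx.
\end{equation}
By \eqref{strict} and \eqref{close}, the left-hand side is at least
\[
\frac{t\,\sigma}{2N}\int\min\{u^2,w^2\}\,dx=\frac{t\,\sigma}{2N}\left(1-\frac12\,\|u^2-w^2\|_{L^1}\right)\ge\frac{t\,\sigma}{2N}\,\big(1-2\,t\,\sqrt\varepsilon\big).
\]
On the set $\{f<\sigma\}$, we have
\[
|\nabla u-f\,\nabla w|\le\big||\nabla u|-u\big|+\sigma\,w+\sigma\,|\nabla w|.
\]
By Minkowski's inequality, the right-hand side of \eqref{flux} is then at most $(\sqrt\varepsilon+2\,\sigma)^2$. We choose $t=\sqrt N$ and $\sigma=\sqrt\varepsilon/2$. After dividing by $\sigma$, we get
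\[
\frac{1}{2\sqrt N}-\sqrt\varepsilon\le8\,\sqrt\varepsilon.
\]
Thus $\varepsilon\ge1/(324\,N)$, as required.

\subsection{Proof of Theorem \ref{teo:convex}}
Let $\Omega$ be normalized and convex. We use the results of Section \ref{sec:3} with
\[
t=\frac{N^{3/7}}{4},\qquad\kappa=\frac{t}{2N},\qquad T=\frac{\log4}{\kappa}=8\,(\log4)\,N^{4/7}.
\]
We split $\Omega$ into the two sets
\[
E_1=\{x\in\Omega\,:\,v_T<2\,u\}\qquad\mbox{ and }\qquad E_2=\Omega\setminus E_1.
\]
On $E_1$ we have
\[
\frac u2\le u-\frac{v_T}{4}\le|u-w|+\big(w-e^{-\kappa T}v_T\big)_+.
\]
Lemma \ref{lm:growth} and \eqref{close} then give
\[
\int_{E_1}u^2\,dx\le16\,\|u-w\|_{L^2}^2\le64\,t\,\sqrt\varepsilon=16\,N^{3/7}\sqrt\varepsilon.
\]
On $E_2$ we have $1-u/v_T\ge1/2$. By Proposition \ref{prop:layer} and Lemma \ref{lm:pressure},
\[
\int_{E_2}u^2\,dx\le\frac43\,\beta\,T^\frac32\le\frac{16}{3}\,(8\log4)^\frac32\,N^{6/7}\,\varepsilon\le200\,N^{6/7}\,\varepsilon.
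\]
The two integrals add up to $1$. Hence the number $r=N^{3/7}\sqrt\varepsilon$ satisfies $16\,r+200\,r^2\ge1$, which forces $r>1/25$. This proves \eqref{lower}, and thus the first inequality in \eqref{order}.

For large $N$, Proposition \ref{prop:example} and $\Lambda\ge1$ give
\[
4\,\mathfrak{m}_N^{\rm conv}\le\frac{\Lambda+C\,\theta^6}{\Lambda-C\,\theta^6}\le1+C'\,N^{-6/7}.
\]
The finitely many remaining dimensions are covered by enlarging the constant. This completes the proof of \eqref{order}.

\section{Some complements}
\label{sec:7}

\subsection{Balls and cubes}
For the unit ball $B_1$ we have $h_1(B_1)=N$ and $\lambda_1(B_1)=j_{N/2-1}^2$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. It is classical that $(j_\nu-\nu)/\nu^{1/3}$ converges to a positive constant as $\nu\to\infty$, see \cite[\S 10.21]{NIST}. Thus, for a constant $c_0>0$,
\[
\frac{4\,\lambda_1(B_1)}{h_1(B_1)^2}=1+\big(c_0+o(1)\big)\,N^{-2/3}.
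\]
The cube $K=(-L,L)^N$ with $L=\pi\sqrt N/2$ has $\lambda_1(K)=1$. Its eigenfunction is
\[
u(x)=L^{-N/2}\prod_{i=1}^N\cos\left(\frac{x_i}{\sqrt N}\right),\qquad\mbox{ so that }\qquad\beta=\frac2L.
\]
The proof of the first inequality in Lemma \ref{lm:deficit} does not use smoothness. Lemma \ref{lm:pressure} holds for $K$ as well. Indeed, the field $Y$ is bounded and continuous up to the open faces, so we can apply the Divergence Theorem on smaller concentric cubes and pass to the limit. Therefore
\[
\frac{4\,\lambda_1(K)}{h_1(K)^2}\ge1+\frac\beta4=1+\frac{1}{\pi\sqrt N}.
\]
A comparison with \eqref{order} gives the following result.

\begin{coro}
\label{coro:cube}
If $N$ is large enough, neither balls nor cubes minimize $\lambda_1/h_1^2$ among the bounded open convex subsets of $\mathbb{R}^N$.
\end{coro}

\subsection{Other exponents}
For $1\le p<\infty$, we set
\[
\Lambda_p(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla\varphi\|_{L^p}}{\|\varphi\|_{L^p}}.
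\]
The generalized Cheeger inequality studied in \cite{BBP} reads $p\,\Lambda_p\ge q\,\Lambda_q$ for $q<p$. It is shown there to be asymptotically sharp as $N$ diverges. It is never sharp in a fixed dimension.

\begin{prop}
\label{prop:pq}
Let $1\le q<p<\infty$. There exists $c=c(N,p,q)>0$ such that
\[
p\,\Lambda_p(\Omega)\ge(1+c)\,q\,\Lambda_q(\Omega),\qquad\mbox{ for every nonempty open set }\Omega\subset\mathbb{R}^N.
\]
\end{prop}
\begin{proof}
In this proof, constants depend only on $N,p,q$. By scaling, it is enough to show that $p\,\Lambda_p(\Omega)<1$ implies $q\,\Lambda_q(\Omega)\le1-c$.

Take $\varphi\in C^\infty_0(\Omega)$ with $\|\varphi\|_{L^p}=1$ and $p\,\|\nabla\varphi\|_{L^p}\le1$. For $L\ge2$, take $\chi\in C^\infty_0(B_L)$ with $\|\chi\|_{L^p}=1$ and $p\,\|\nabla\chi\|_{L^p}\le C/L$. We apply Minkowski's inequality in $L^p(dx\,dy)$ to the $x$-gradient of $\varphi(x)\,\chi(x-y)$. It follows that, for some $y$, a multiple $v$ of $|\varphi\,\chi(\cdot-y)|$ satisfies
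\[
\|v\|_{L^p}=1\qquad\mbox{ and }\qquad p\,\|\nabla v\|_{L^p}\le1+\frac CL.
\]
Let $\mathbb{E}$ be the average with respect to $v^p\,dx$, and let $W=-\log v^p$. Then $\mathbb{E}\,e^W\le|B_L|$. The Sobolev inequality in $W^{1,1}$, applied to $v^p$, gives $\mathbb{E}\,e^{-W/(N-1)}\le C$. Hence $\mathbb{E}\,e^{|W|/N}\le C\,L^N$. By Jensen's inequality, $\mathbb{E}\,e^{|W|/M}\le2$ for a suitable $M=C\log L\ge N$. Jensen's inequality and Taylor's formula now give
\begin{equation}
\label{laplace}
r\,\mathbb{E}\,W\le\log\mathbb{E}\,e^{rW}\le r\,\mathbb{E}\,W+8\,r^2M^2,\qquad\mbox{ for }0\le r\le\frac{1}{2M}.
\end{equation}
We set $\vartheta=1-q/p$, $\tau=\vartheta/(16\,M^2)$ and $\sigma=p\,(1-\tau)/q>1$. Then $\int v^{\sigma q}\,dx=\mathbb{E}\,e^{\tau W}$, while H\"older's inequality gives
\[
\int|\nabla v^\sigma|^q\,dx\le\sigma^q\,\|\nabla v\|_{L^p}^q\,\Big(\mathbb{E}\,e^{\tau W/\vartheta}\Big)^\vartheta.
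\]
Using $v^\sigma$ as a test function and applying \eqref{laplace}, we get
\[
q\,\Lambda_q(\Omega)\le(1-\tau)\left(1+\frac CL\right)\exp\left(\frac{8\,\tau^2M^2}{\vartheta}\right)\le\exp\left(\frac CL-\frac\tau2\right).
\]
Since $\tau$ is a constant multiple of $(\log L)^{-2}$, the right-hand side is smaller than $1$ for some $L=L(N,p,q)$.
\end{proof}

\end{document}
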